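\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\operatorname{mc}}

\begin{document}
\title{The Square-Root Phenomenon Fails for\\ Maximum Cut in Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a unit disk graph: its vertices are $n$ points in the plane, and two of them are adjacent if their distance is at most one. Many NP-hard problems can be solved on $G$ in $2^{O(\sqrt n)}$ time. In this paper, we show that \textsc{Max-Cut} is not one of them unless 3-SAT has a strongly subexponential algorithm. Under this assumption, it cannot be solved in $2^{O(n^{5/8-\gamma})}$ time for any $\gamma>0$. We complement the lower bound with a deterministic $2^{O(n^{4/5}\log^5 n)}$-time algorithm, which does not need the coordinates of the points.
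\end{abstract}

\section{Introduction}
Consider a set $V$ of $n$ points in the plane. Its \emph{unit disk graph} $G=(V,E)$ has an edge $uv$ whenever the Euclidean distance $|uv|$ is at most one. It models the interference among transmitters of equal power. Suppose that each transmitter has to use one of two channels. Minimizing the number of interfering pairs is then the \textsc{Max-Cut} problem: split $V$ into two parts so that as many edges as possible join different parts. We denote this maximum by $\mc(G)$.

Although unit disk graphs can be dense, many NP-hard problems can be solved on them in $2^{O(\sqrt n)}$ time, as on planar graphs. This is called the \emph{square-root phenomenon}. The usual argument separates the graph by a few cliques, and observes that a solution meets each clique in one of a few ways. A maximum cut, however, can split a clique in exponentially many ways. On the other hand, a reduction that pays for each crossing of a drawing has quadratic size in the worst case, and so cannot give an exponent above $1/2$.

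\medskip
In this paper, we ask if \textsc{Max-Cut} on unit disk graphs exhibits the square-root phenomenon, and give a negative answer. Recent manuscripts claim to refute the Exponential Time Hypothesis (ETH); see~\cite{eth}. We therefore use the following weaker assumption.
\begin{quote}
$(\ast)$ For no $\gamma>0$ can 3-SAT with $m$ variables and clauses be solved in $2^{O(m^{1-\gamma})}$ time.
\end{quote}

\subsection{Previous Work.}
\begin{itemize}
\item \textbf{Cuts in unit disk graphs.}
D\'iaz and Kami\'nski~\cite{diaz} proved that \textsc{Max-Cut} and \textsc{Max-Bisection} are NP-hard on unit disk graphs. Jansen et al.~\cite{jansen} gave an approximation scheme for the latter. With edge weights, the geometry is of no help, since complete graphs are unit disk graphs; see~\cite{kor}. All input graphs in this paper are unweighted.
\item \textbf{Subexponential algorithms.}
De Berg et al.~\cite{deberg} gave a framework for $2^{O(\sqrt n)}$-time algorithms on unit disk graphs. Marin and Watrigant~\cite{marin} showed that \textsc{2-Subcoloring} and the edge-weighted \textsc{Two Sets Cut-Uncut} problem behave differently: their exponent is $2/3$ under ETH. For \textsc{Max-Cut} on unit disk graphs, we know of no published lower bound with exponent above $1/2$, and no published algorithm with exponent below $1$.
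\end{itemize}

\subsection{Our Results.}
\begin{itemize}
\item \textbf{Lower bound.}
In Section~\ref{sec:lower}, we reduce a 3-SAT instance of size $m$ to \textsc{Max-Cut} on a unit disk graph with $O(m^{8/5}\log^2 m)$ vertices. Thus the exponent is at least $5/8$ under $(\ast)$. The reduction lets many wires cross at one point at no extra cost. Such wires have to be straight, and the main difficulty is to move many of them at once from one bundle to another.
\item \textbf{Algorithm.}
In Section~\ref{sec:alg}, we solve \textsc{Max-Cut}, \textsc{Max-Bisection} and \textsc{Densest $k$-Subgraph} in $2^{O(n^{4/5}\log^5 n)}$ time. We guess a fractional estimate of an optimal solution. Optimality implies that the uncertain part of the graph is sparse once the edges between certain pairs of cliques are complemented. Section~\ref{sec:sep} gives a separator theorem for graphs obtained in this way.
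\end{itemize}
We do not determine the exact exponent between $5/8$ and $4/5$.

Throughout the paper, $A$ is the adjacency matrix of $G$ with ones on the diagonal. We write $x(U)=\sum_{u\in U}x_u$ for a vector $x$. If $x\in\{\pm1\}^V$ describes a cut with $k$ edges, then $x^TAx=n+2|E|-4k$. Hence \textsc{Max-Cut} asks to minimize $x^TAx$.

\section{Lower Bound for Computing a Maximum Cut}\label{sec:lower}
In this section, we present the reduction. We start from a loopless multigraph $G_0$ of bounded degree with $N/2$ edges and no isolated vertex. The textbook reduction through \textsc{Not-All-Equal-3-SAT} turns a 3-SAT instance of size $m$ into such an instance of \textsc{Max-Cut} with $N=O(m)$. (To bound the degree, replace each variable of the intermediate instance by a chain of copies tied by two-literal clauses.) Let $T=\lceil N^{2/5}\rceil$. We may assume that $T\ge 2$ and that $T$ is at least the maximum degree of $G_0$.

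\subsection{Sites and Clusters}
We fix a set of \emph{sites} in the plane, and place each point within distance $O(\eps)$ of its site. Here $\eps>0$ is sufficiently small, and $O(\eps^j)$ hides factors polynomial in $N$. A point $p$ has a \emph{multiplicity} $m_p$, and stands for $m_p$ coincident vertices. The sites are partitioned into \emph{clusters} of three types.
\begin{enumerate}
\item[(i)] One site holding a single point of multiplicity one.
\item[(ii)] One site $S$ with no other site at distance less than one, such that the sites at distance exactly one lie in a closed halfplane whose boundary contains $S$.
\item[(iii)] Two sites at distance one, whose midpoint is at distance more than one from all other sites and all other such midpoints.
\end{enumerate}
We define a signed graph $\mathcal S$ on the points. It has an edge $pq$ of sign $\sigma_{pq}=1$ if $p$ and $q$ are in different clusters and $|pq|\le1$. It has an edge of sign $\sigma_{pq}=-1$ if they are in the same cluster and $|pq|>1$. For an assignment $y$ of $\pm1$ to the points, let
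\[
J(y)=\sum_{pq\in E(\mathcal S)}\sigma_{pq}\,m_pm_q\,y_py_q .
\]

\begin{lemma}\label{lem:filler}
We can add vertices, at most doubling their number, so that the resulting unit disk graph satisfies $\min_x x^TAx=n_1+2\min_yJ(y)$. Here $n_1$ is the number of clusters of type (i).
\end{lemma}
\begin{proof}
We add a \emph{filler} point to each cluster of type (ii) or (iii). Its multiplicity is the total multiplicity of the cluster. For type (iii), it lies at the midpoint. For type (ii), it lies at $S+\eta_S\nu_S$, where $\nu_S$ is the outer unit normal of the halfplane. The numbers $\eta_S>0$ are distinct and small, and are chosen before $\eps$.

Consider a site $S$ of type (ii) and a site $S+f$ with $|f|=1$. The vector from the filler of $S$ to $S+f$ has the form $f+d$ with $d\ne0$ and $\langle d,f\rangle\ge0$. So does the vector to the filler of $S+f$, if this site has type (ii). Such a vector is longer than one. All other sites are at distance more than one from $S$. Therefore each filler is adjacent to exactly the points of its own cluster.

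Let $s_p\in[-m_p,m_p]$ be the sum of $x$ over the copies of $p$. Then
\[
x^TAx=\sum_{\text{clusters }K}x(K)^2+2\sum_{pq\in E(\mathcal S)}\sigma_{pq}s_ps_q .
\]
The first sum is at least $n_1$. The second sum is multilinear in $s$, so it is at least $\min_y J(y)$. To attain both bounds, set $s_p=m_py_p$ for a minimizer $y$, and use the fillers to make $x(K)=0$.
\end{proof}

\subsection{Queues and Stacks}
A \emph{lane} is a horizontal row of sites with unit spacing. It carries \emph{wires}, numbered $1,2,\ldots$. A wire has one point of multiplicity one at each site of some interval of the row. We use two kinds of lanes.

In a \emph{queue}, the point of wire $i$ at site $S$ is $S-(0,i\eps)$.

In a \emph{stack}, two consecutive sites form a cluster of type (iii), and every wire visits both. Let $O$ be their midpoint. Wire $i$ lies on the line through $O$ that makes angle $i\eps$ with the $x$-axis. Its point at the site $O+(r,0)$ has distance $|r|+\eps^3$ from $O$. Thus wire $1$ is the highest wire to the left of $O$, and the lowest wire to the right of $O$.

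Every other site of our construction is a cluster by itself.

\begin{lemma}\label{lem:lane}
The edges of $\mathcal S$ within a lane are exactly the pairs of consecutive points of a wire.
\end{lemma}
\begin{proof}
Only points at consecutive sites can form an edge, and the claim is clear for a queue. Consider two wires of a stack that make angle $\alpha$. Two of their points on the same side of $O$, at distances $r$ and $r+1$ from $O$, have squared distance $1+2r(r+1)(1-\cos\alpha)$. This is at most one exactly when $\alpha=0$. Two points at the two central sites have distance $(1+2\eps^3)\cos(\alpha/2)$. Since $\alpha=0$ or $\alpha\ge\eps$, this exceeds one exactly when $\alpha=0$.
\end{proof}

\subsection{Transfers}
We now build a gadget of constant width that moves up to $T$ wires from one lane to another. All of its edges in $\mathcal S$ have sign $+1$.

\paragraph{Rods.}
A \emph{rod} has the sites $(0,j)$ for $0\le j\le 2T+1$, and the site $(0,0)$ is its \emph{port}. We choose \emph{offsets} $\xi_1>\dots>\xi_{2T}$ of size $O(\eps)$, with gaps at least $\eps$. \emph{Strand} $i$ consists of the points $(\xi_i,j)$ for $0\le j\le i+1$. Its first point is called a \emph{pole}, and has multiplicity one. Its second and last points have multiplicity $3T$, and the others have multiplicity $\lceil\sqrt{3T}\rceil$.

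For $1\le i\le T$, we add the site $(\sqrt3/2,\,2i+1/2)$. It holds one point of multiplicity one, called an \emph{apex}. We place the apex at distance exactly one from the last points of strands $2i-1$ and $2i$. These two points are the rightmost points of their sites, so the apex is adjacent to no other point of the rod.

Strands $2i-1$ and $2i$ and their apex form a path in $\mathcal S$ between two poles. We call it a \emph{dipole}. It has $4i+3$ edges, an odd number, and each of its edges $pq$ has $m_pm_q\ge3T$.

\paragraph{Relays.}
A \emph{relay} consists of a rod and a second rod, rotated by $\pi$, whose port is $(3.5,\,2T+3)$. The offsets of the two rods are chosen independently. Their apex sites come in $T$ pairs $a,b$ with $b-a=(3.5-\sqrt3,\,0)$. We join each pair by a \emph{link}. It consists either of the point $(a+b)/2$, or of the two points $a+(0.5,0.6)$ and $b+(-0.5,0.6)$. Each link point is its own site and has multiplicity one. The two choices give an induced path with two or three edges between the apexes.

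\paragraph{Transfers.}
Consider the unit vectors $f=(0.28,0.96)$ and $f'=(-0.28,0.96)$. A \emph{transfer} starting at a position $S$ consists of two translated relays and one more site $Z$, called the \emph{switch}. The ports of the first relay are $S+f$ and $Z-f$. The ports of the second relay are $Z+f'$ and $S+\Delta-f$. This determines $Z$ and gives $\Delta=(7.56,\,4T+9.84)$. We say that the transfer \emph{ends} at $S+\Delta$. The total multiplicity of its rods is $O(T^{5/2})$.

A point \emph{reads} a dipole if it is adjacent to exactly one pole of that dipole, and to both or neither of the poles of every other dipole of the same rod.

\begin{lemma}\label{lem:read}
Suppose that $S$ and $S+\Delta$ are non-central lane sites, each with at least $k$ points, where $k\le T$. We can choose the offsets so that the following hold.
\begin{enumerate}
\item[(a)] The $k$ highest points at $S$ read distinct dipoles at the port $S+f$. The other points at $S$ are adjacent to no pole.
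\item[(b)] The same holds for the $k$ lowest points at $S+\Delta$ and the port $S+\Delta-f$.
\item[(c)] For any dipole at the port $Z-f$ and any dipole at the port $Z+f'$, we can place a point at the switch that reads both.
\end{enumerate}
The three parts concern different rods, and each holds independently of the others.
\end{lemma}
\begin{proof}
For a unit vector $g$, the points $U+a$ and $U+g+b$ have squared distance $1+2\langle b-a,g\rangle+|b-a|^2$. So for $a,b=O(\eps)$, they are adjacent if $\langle b-a,g\rangle\le-\eps/10$, and non-adjacent if $\langle b-a,g\rangle\ge\eps/10$.

(a) A point at $S$ has the form $S+(0,h\eps)+O(\eps^2)$, and the values $h$ of different points differ by at least one. Let $h_1<\dots<h_k$ be the $k$ largest values. Choose the offsets so that the numbers $0.28\,\xi_i/(0.96\,\eps)$ are $h_1\pm\frac13,\ldots,h_k\pm\frac13$, followed by $h_k+1,h_k+2,\ldots$ as needed. Then the point with value $h_j$ is adjacent to exactly the $2j-1$ leftmost poles, and the points with smaller values than $h_1$ are adjacent to none.

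(b) This is (a) rotated by $\pi$.

(c) Use the offsets $\eps,2\eps,\ldots,2T\eps$ for these two rods. Up to the margin above, a point $Z+\zeta$ is adjacent to a pole $Z-f+(\xi,0)$ if and only if $0.28\,\xi>\langle\zeta,f\rangle$. It is adjacent to a pole $Z+f'+(\xi,0)$ if and only if $0.28\,\xi>-\langle\zeta,f'\rangle$. Since $f$ and $f'$ are linearly independent, we can choose the two thresholds independently. We put each of them midway between the poles of the given dipole, which leaves a margin of $0.14\,\eps$.
\end{proof}

We will place at most $T$ points at each switch, all of multiplicity one.

\begin{lemma}\label{lem:pin}
In every minimizer of $J$, the values alternate along every dipole. In particular, the two poles of a dipole have opposite values.
\end{lemma}
\begin{proof}
At most $2T+1$ edges of $\mathcal S$ leave a dipole: at most $T$ at each pole, and one at the apex. Each has $m_pm_q=1$. Suppose that the values do not alternate, and replace them by alternating values. The contribution of the dipole to $J$ drops by at least $6T$. The contribution of the other edges grows by at most $2(2T+1)<6T$. This contradicts minimality.
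\end{proof}

By Lemma~\ref{lem:pin}, we may treat each dipole as a single $\pm1$ variable. The two terms of $J$ between a point and both poles of a dipole then cancel. Let $\mathcal S'$ be the signed graph obtained from $\mathcal S$ by deleting these pairs of edges and contracting each dipole to a node. The sign of an edge is negated if its endpoint in the dipole has the value opposite to the variable. A point that reads a dipole is adjacent in $\mathcal S'$ to that dipole and to no other dipole of the rod. Up to a known constant, $\min J$ equals the minimum of
\[
J'(y)=\sum_{ab\in E(\mathcal S')}\sigma_{ab}\,y_ay_b .
\]

\subsection{Routing the Edges}
We regard the $N$ half-edges of $G_0$ as \emph{items}. We want to turn a list in which the items are grouped by vertex into a list in which they are grouped by edge. A \emph{round} partitions the list into intervals and reverses each of them. The following is a known way of sorting by reversals; see~\cite{pinter}.

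\begin{lemma}\label{lem:sort}
Every permutation of $N$ items is a composition of $q=O(\log^2N)$ rounds.
\end{lemma}
\begin{proof}
Label an item $0$ or $1$ according to the half of the list in which it should end. We can sort the labels in $O(\log N)$ rounds: sort both halves in parallel, which gives the pattern $0^*1^*0^*1^*$, and then reverse the middle two blocks. After this, we recurse on the two halves in parallel.
\end{proof}

\paragraph{Schedule.}
We use \emph{tracks} $0,1,\ldots,2q+2$. Each odd track holds one queue, each of the tracks $2,4,\ldots,2q$ holds several stacks, and the first and last tracks are empty. A \emph{move} takes at most $T$ items from one track and inserts them into the next track, in any order we like. Items leave a queue in first-in-first-out order, and a stack in last-in-first-out order.

We first fill the queue on track $1$ using $O(N/T)$ moves, keeping the items of each vertex in one move.

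Round $j$ takes the items from track $2j-1$ to track $2j+1$, handling its intervals in order. An interval with more than $T$ items is pushed entirely onto a new stack and then popped, using as few moves as possible. This reverses it. Consecutive shorter intervals are packed greedily into chunks of at most $T$ items. Each chunk enters a new stack in one move, and leaves it in one move that puts its items in the required order. A round thus takes $O(N/T)$ moves.

Finally, we empty the last queue using $O(N/T)$ moves, keeping the two items of each edge in one move.

\paragraph{Layout.}
Position $j$ of track $r$ is $r\Delta+(j,0)$. If the $i$-th move of the schedule leaves track $r$, we place a transfer starting at position $10i$ of track $r$. It ends at position $10i$ of track $r+1$.

An item has a wire in every lane it visits, running from the position where it is inserted to the position where it is removed. The wires of a lane are numbered in order of insertion. If move $i$ is the last insertion into a stack, the central sites of that stack are at positions $10i+5$ and $10i+6$.

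In both kinds of lanes, the wires being inserted are the lowest at their site, and the wires being removed are the highest. Hence Lemma~\ref{lem:read}(a,b) applies. The old wire of an item reads a dipole, which is linked to a dipole at the port $Z-f$. Its new wire is connected in the same way to a dipole at the port $Z+f'$. We place a switch point that reads these last two dipoles.

In a move from track $0$, we instead choose one dipole at $Z-f$ for each vertex $v$ of $G_0$ in the move. The switch points of all items of $v$ read this dipole, and we identify it with $v$. Similarly, in a move to the last track, the switch points of the two items of an edge read a common dipole at $Z+f'$, a different one for each edge.

\begin{lemma}\label{lem:types}
Every cluster has type (i), (ii) or (iii).
\end{lemma}
\begin{proof}
The sites of a transfer lie in a vertical strip of width $7$, at distance at least $0.96$ from the lines of all tracks. So sites of different transfers are at distance at least $1.92$. Different lanes are at distance at least $10$. The only sites of a transfer within distance one of a track are its first and last ports. Such a port is at distance one from one position of the track, and at distance at least $1.2$ from the others.

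Within a transfer, the only pairs of sites at distance less than one are consecutive along a link, including its two apexes. All these sites have type (i). The pairs at distance exactly one are consecutive rod sites, an apex site with its two rod sites, and the switch with its two ports.

Thus a port or a switch has at most two sites at distance one. Any other rod or lane site has at most three, and if there are three, two of them are opposite. In each case they lie in a closed halfplane as required for type (ii). Finally, the midpoint of a stack is at distance at least $1.5$ from all non-central sites and from all other midpoints and their sites.
\end{proof}

Let $G$ be the unit disk graph given by Lemma~\ref{lem:filler}.

\begin{lemma}\label{lem:correct}
We can choose the links so that $\mc(G)=\mc(G_0)+C$ for a number $C$ computable in polynomial time.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:lane} and~\ref{lem:read}, $\mathcal S'$ consists of a subdivision of $G_0$ together with pendant and isolated paths. Every edge of the latter paths can be made to contribute $-1$ to $J'$.

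Consider the path $P$ that replaces an edge $uv$ of $G_0$. It passes through a link used by no other such path. Changing the length of this link negates $\prod_{ab\in P}(-\sigma_{ab})$, so we can make this product $-1$. For given $y_u$ and $y_v$, the minimum contribution of $P$ to $J'$ is then $-|E(P)|$ if $y_u\ne y_v$, and $2-|E(P)|$ otherwise. Hence
\[
\min J'=-|E(\mathcal S')|+2\bigl(|E(G_0)|-\mc(G_0)\bigr).
\]
By Lemma~\ref{lem:filler}, $\min x^TAx$ is a known number minus $4\mc(G_0)$. It also equals $n+2|E|-4\mc(G)$.
\end{proof}

\paragraph{Size.}
There are $R=O((N/T)\log^2N)$ moves. Each item has $O(R)$ lane points in total, and each transfer has $O(T^{5/2})$ vertices. Therefore
\[
n=O\bigl(R\,(N+T^{5/2})\bigr)=O(N^{8/5}\log^2N).
\]
The numbers $\eta_S$ can be distinct multiples of an inverse polynomial in $N$. All estimates above then hold with $\eps=N^{-c}$ for a large constant $c$, and non-adjacent points have distance at least $1+\eps^3$. We scale the plane by $1-\eps^4$ and move each vertex by at most $\eps^5$. This gives distinct points with $O(\log N)$-bit coordinates, and does not change the graph.

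Adding $n$ isolated vertices turns a maximum cut into a maximum bisection. Therefore, we have the following theorem.

\begin{theorem}\label{thm:lower}
A 3-SAT instance of size $m$ can be reduced in polynomial time to \textsc{Max-Cut} on a unit disk graph with $O(m^{8/5}\log^2m)$ vertices. Under $(\ast)$, neither \textsc{Max-Cut} nor \textsc{Max-Bisection} can be solved on unit disk graphs in $2^{O(n^{5/8-\gamma})}$ time for any $\gamma>0$, even if the points are given.
\end{theorem}

\section{Separators for Flipped Unit Disk Graphs}\label{sec:sep}
In this section, we prove the separator theorem used by our algorithm. Fix a representation of $G$. By shrinking and perturbing it, we may assume that the points are distinct and no three are collinear.

A \emph{flip} consists of a partition of $V$ into \emph{classes} and a symmetric set of \emph{flipped} pairs $(Q,Q')$ of classes, where $Q=Q'$ is allowed. We require that every set of diameter at most one meets $O(1)$ classes, and that $Q\cup Q'$ has diameter at most $3$ for every flipped pair. Let $B_{uv}=1$ if the classes of $u$ and $v$ form a flipped pair, and $B_{uv}=0$ otherwise. Let $M=A-B$. The \emph{flipped graph} $H$ joins distinct vertices $u$ and $v$ if $M_{uv}\ne0$. For weights $w\in(0,1]^V$, let
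\[
\mu=\sum_{u,v\in V}|M_{uv}|\,w_uw_v .
\]
Fix a square grid whose cells have diameter $1/100$. A \emph{group} is the set of points of one class in one cell. Between two groups, $H$ agrees with $G$ or with its complement.

We separate $H$ according to the lines supporting its edges. The reason this works is that many disjoint paths cannot change their supporting lines without creating many edges.

\subsection{Turns}
Let $L\ge1$, and let $U\subseteq V$ lie in a square of side $3L$. Assume for now that all edges of $H[U]$ are longer than $1/2$. Put the origin at a corner of the square. We represent a line $\{\xi:\langle\nu,\xi\rangle=c\}$ meeting the square, where $|\nu|=1$, by the two vectors $\pm(\nu,c/L)\in\mathbb R^3$. The distance between two lines is the smallest distance between their representatives.

All points of the square have norm at most $5L$, so the following two facts hold.
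\begin{itemize}
\item Two lines that meet in the square at angle $\alpha\le\pi/2$ have distance at most $6\alpha$.
\item If $\ell$ has distance at most $2\rho$ from $\ell_0$, their angle is at most $4\rho$. Also, every point of $\ell$ in the square is within $12\rho L$ of $\ell_0$.
\end{itemize}

A \emph{turn} is a path $(v,u,s)$ of $H[U]$, and its \emph{value} is $\tau=\det(u-v,\,s-u)$. If the lines of its edges make angle $\alpha$, then $|\tau|\ge\frac14\sin\alpha\ge\alpha/7$. So these lines have distance at most $42|\tau|$. Two turns $(v,u,s)$ and $(v',u',s')$ \emph{touch} if one of $uv',u'v,us',u's$ is an edge of $H$. In particular, a turn touches itself.

\begin{lemma}\label{lem:turn}
Let $0<\theta\le\rho\le1/1000$, and let $\ell_0$ be a line meeting the square. Consider the turns $(v,u,s)$ with $|\tau|\ge\theta$ whose line $vu$ is within distance $2\rho$ of $\ell_0$. Any set of such turns, no two of which touch, has size $O(\rho L^2/\theta)$.
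\end{lemma}
\begin{proof}
Rotate the plane so that $\ell_0$ is horizontal. The points $u$ and $v$ lie in a strip of width $24\rho L$, and edges have length at most $3$. So there are $O(L\max\{1,\rho L\})$ choices for the groups of $v,u,s$ and the sign of $\tau$. Fix one choice. It suffices to show that it is used by $O(\min\{1,\rho L\}/\theta)$ turns of the set.

Let $(v,u,s)$ and $(v',u',s')$ be two of them. Then $uv,u'v'$ are edges of $H$, while $uv',u'v$ are not. If the pair of classes is not flipped, this means
\[
|uv|,\,|u'v'|\ \le\ 1\ <\ |uv'|,\,|u'v| .
\]
If it is flipped, the two sides are exchanged. In both cases, the bisector of $uu'$ separates $v$ from $v'$, and the bisector of $vv'$ separates $u$ from $u'$. For the same reason, the bisector of $uu'$ separates $s$ from $s'$. Moreover,
\[
2\langle u-u',v-v'\rangle=|uv'|^2+|u'v|^2-|uv|^2-|u'v'|^2
\]
has a sign $\kappa\in\{\pm1\}$ that depends only on whether the pair is flipped.

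Let $D=|uu'|+|vv'|$. The bisector of $uu'$ contains the midpoint $a$ of $uu'$ and a point $b$ of the segment $vv'$. Thus $\det(a-b,s-a)$ and $\det(a-b,s'-a)$ have opposite signs. They differ by $O(D)$ from the values of the two turns, which have the same sign. Hence $D=\Omega(\theta)$.

The vector $a-b$ differs from $u-v$ by at most $1/50$, and $|uv|>1/2$. So this bisector makes angle less than $1/10$ with $\ell_0$, and $u-u'$ makes angle less than $1/10$ with the vertical direction. By symmetry, so does $v-v'$. Write $Y(\cdot)$ for the vertical coordinate. It follows that $(Y(u)-Y(u'))(Y(v)-Y(v'))$ has sign $\kappa$. Therefore the numbers $Y(u)+\kappa Y(v)$ of the two turns differ by
\[
|Y(u)-Y(u')|+|Y(v)-Y(v')|\ \ge\ D/2\ =\ \Omega(\theta).
\]
For our fixed groups, these numbers lie in an interval of length $O(\min\{1,\rho L\})$. Since $\theta\le\min\{1,\rho L\}$, the bound follows.
\end{proof}

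\subsection{Path Decompositions}
The next proof starts from a smallest ball containing a constant fraction of the objects, as is common for geometric separators~\cite{smith}. We also use the Motzkin--Straus inequality~\cite{motzkin} in the following form. Suppose that the vertices of a graph with independence number at most $I$ have nonnegative masses $\lambda_a$ with sum $\lambda$. Then the sum of $\lambda_a\lambda_b$ over all ordered pairs of equal or adjacent vertices is at least $\lambda^2/I$.

\begin{lemma}\label{lem:sep}
There is a constant $c>0$ with the following property. If $U$ is as above and $H[U]$ has $m$ edges, then there is a set $S\subseteq U$ with $w(S)=O(L\sqrt\mu+1)$ such that each component of $H[U]-S$ has at most $(1-c)m$ edges.
\end{lemma}
\begin{proof}
If $cm\le1$, we remove all endpoints of edges. Otherwise, identify each edge with its line. Take a smallest ball centered at an edge $\ell_0$ that contains at least $cm$ edges, and let $\rho>0$ be its radius. Let $F_1$ be the set of edges in this ball, and let $F_2$ be the set of edges at distance more than $2\rho$ from $\ell_0$.

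The space of lines is covered by $O(1)$ sets of diameter $1/1000$. The ball of radius $2\rho$ is covered by $O(1)$ sets of diameter $\rho/2$, each containing fewer than $cm$ edges. So for small $c$, we have $\rho\le1/1000$ and $|F_2|\ge m/2$.

Build a directed graph on three copies $U_0,U_1,U_2$ of $U$, where each copy of $u$ has capacity $w_u$. An edge of $F_1$ gives arcs from $U_0$ to $U_1$, every edge gives arcs within $U_1$, and an edge of $F_2$ gives arcs from $U_1$ to $U_2$. In each case, we use both orientations of the edge. Let $k$ be the capacity of a minimum vertex cut between $U_0$ and $U_2$, and let $S$ be its projection to $U$. Then $w(S)\le k$, and no component of $H[U]-S$ has edges of both $F_1$ and $F_2$. It remains to bound $k$.

Decompose a flow of value $k$ into paths. Each path gives a walk that starts with an edge of $F_1$. We stop the walk after its first edge of $F_2$. By the triangle inequality, its turns satisfy $\sum\min\{|\tau|,\rho\}\ge\rho/42$. The first edge of each of these turns is within distance $2\rho$ of $\ell_0$.

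The \emph{mass} of a turn is the total flow through it in the stopped walks. The turns having a vertex $u$ in a given position have total mass at most $3w_u$. So the sum of the products of the masses over all touching pairs is $O(\mu)$. Let $\theta_j=\rho2^{-j}$, and let $\lambda_j$ be the total mass of the turns with $|\tau|\ge\theta_j$. Lemma~\ref{lem:turn} and the Motzkin--Straus inequality give $\lambda_j=O(2^{j/2}L\sqrt\mu)$. Therefore
\[
k\rho/42\ \le\ \sum_{j\ge0}\theta_j\lambda_j\ =\ O(\rho L\sqrt\mu).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:pw}
For every integer $L\ge1$, the flipped graph $H$ has a path decomposition in which every bag has weight $O(n/L+(L\sqrt\mu+1)\log n)$.
\end{theorem}
\begin{proof}
We first use shifting, as in~\cite{marin}. Cut the plane into vertical strips of width $3$, and remove the points of every $L$-th strip, using the cheapest shift. Do the same horizontally. This removes weight at most $2n/L$, and each remaining component lies in a square of side $3L$.

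Suppose that a component has an edge of length at most $1/2$ between groups $X$ and $Y$, possibly with $X=Y$. Then $M$ equals one on all of $X\times Y$. We remove the lighter of the two groups from the component, at cost at most $\sqrt{w(X)w(Y)}$. There are $O(L^2)$ such pairs, so by Cauchy--Schwarz the cost for the component is $O(L\sqrt\mu)$.

Now we apply Lemma~\ref{lem:sep} recursively. No edge is left after $O(\log n)$ levels. At every step, we concatenate the decompositions of the components and add the removed set to all of their bags.
\end{proof}

\section{Subexponential Algorithm for Computing a Maximum Cut}\label{sec:alg}
In this section, we solve the following more general problem. Given $G$, a sign $\sigma\in\{\pm1\}$, an integer vector $h\in[-n,n]^V$ and an integer $s$, we want to
\begin{equation}\label{eq:problem}
\text{minimize}\quad F(x)=\sigma\,x^TAx+2\langle h,x\rangle\quad\text{over all }x\in\{\pm1\}^V\text{ with }x(V)=s .
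\end{equation}
We assume that the problem is feasible, and let $x$ denote a fixed optimal solution. The representation of $G$ is used only in the analysis. We first observe that a fractional solution cannot be much better than $x$, using pipage rounding~\cite{ageev}.

\begin{lemma}\label{lem:round}
If $y\in[-1,1]^V$ and $y(V)=s$, then $F(x)\le F(y)+8n$.
\end{lemma}
\begin{proof}
While two coordinates lie in $(-1,1)$, increase one and decrease the other at the same rate, until one of them reaches $\pm1$. Choose the direction in which the linear term of the change of $F$ is nonpositive. The quadratic term is at most $8$. There are at most $n$ steps, and the process cannot end with exactly one coordinate in $(-1,1)$ since $s\equiv n\pmod2$.
\end{proof}

\subsection{Heavy Cliques}
We partition $V$ into cliques as follows. Take a maximal independent set, and assign every vertex to a member of this set in its closed neighborhood. Each part lies in a disk of radius one, so it is a union of six cliques. A minimum clique partition of a unit disk graph can be approximated within a constant factor in polynomial time, given only the adjacency matrix~\cite{pirwani}. We apply this to each part. Two cliques are \emph{adjacent} if an edge joins them. By a packing argument, each clique is adjacent to $O(1)$ others.

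Let $t=\lceil n^{1/5}\rceil$. A clique is \emph{heavy} if it has at least $t$ vertices, and \emph{light} otherwise. There are at most $n/t$ heavy cliques, and every vertex has $O(t)$ neighbors in light cliques. An and Oh~\cite{anoh} use a similar split of a transmission graph into few chains and a thin remainder.

\paragraph{The flip of a weight vector.}
Let $w\in(0,1]^V$ be rational. For adjacent heavy cliques $K\ne K'$ and vertices $u\in K$ and $v\in K'$, let
\[
a_{K'}(u)=\frac{\sum_{v'\in K'}A_{uv'}w_{v'}}{w(K')},\qquad
\pi(u,v)=a_{K'}(u)+a_K(v)-\frac{\sum_{u'\in K}w_{u'}a_{K'}(u')}{w(K)} .
\]
Note that $\pi$ is symmetric. Each light clique is one class. We split a heavy clique $K$ into $O(1)$ \emph{heavy classes} according to the values $\lfloor8a_{K'}(u)\rfloor$ for all adjacent heavy cliques $K'$.

We flip all pairs of classes within a heavy clique, including each class with itself. For classes $Q,Q'$ in adjacent heavy cliques, we flip $(Q,Q')$ if $\pi\ge3/8$ on all of $Q\times Q'$. No other pair is flipped. This is a flip in the sense of Section~\ref{sec:sep}, and it defines $B$, $M$, $H$ and $\mu$.

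The function $\pi$ varies by less than $1/4$ on $Q\times Q'$. Hence every edge $uv$ of $H$ between $Q$ and $Q'$ satisfies
\begin{equation}\label{eq:sign}
A_{uv}-\pi(u,v)\le-\tfrac38\ \text{ if the pair is flipped},\qquad
A_{uv}-\pi(u,v)\ge\tfrac38\ \text{ otherwise}.
\end{equation}

We next show that a large $\mu$ gives a direction in which $F$ is strongly concave. Let $\mu(X,Y)$ be the sum of $w_uw_v$ over the edges of $H$ with $u\in X$ and $v\in Y$. The \emph{weight} of a biclique $X'\times Y'$ is $w(X')w(Y')$. The second step of the following proof is a weighted Zarankiewicz bound of the kind known for points and halfplanes~\cite{chan}.

\begin{lemma}\label{lem:biclique}
For distinct groups $X$ and $Y$, there are vertex-disjoint bicliques of $H$ between $X$ and $Y$ whose total weight $b$ satisfies $\mu(X,Y)=O((b+|X|+|Y|)\log n)$.
\end{lemma}
\begin{proof}
We first order the rows $X$ and the columns $Y$ of the adjacency matrix of $H$ so that it has no submatrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If the groups share a cell, the matrix is constant. Otherwise, we may assume that $X$ lies to the left of $Y$. Write $u=(u_1,u_2)$, and sort both groups by the second coordinate.

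Let $u<u'$ and $v<v'$, where $uv'$ and $u'v$ are edges of $G$. Since $f(r)=\sqrt{1-r^2}$ is concave,
\[
(v_1-u_1)+(v_1'-u_1')\le f(v_2'-u_2)+f(v_2-u_2')\le f(v_2-u_2)+f(v_2'-u_2').
\]
So $uv$ or $u'v'$ is an edge of $G$. This settles an unflipped pair. For a flipped pair, we reverse the order of the columns.

Second, let $X'\subseteq X$ and $Y'\subseteq Y$, and let $\alpha,\beta$ be positive integers. Suppose that no biclique between $X'$ and $Y'$ has row weight at least $\alpha$ and column weight at least $\beta$. We claim that
\begin{equation}\label{eq:zar}
\mu(X',Y')\le4\beta\,w(X')+3\alpha\,w(Y').
\end{equation}
By scaling, and by repeating rows and columns, we may assume that all weights are one. Delete the columns with fewer than $2\alpha$ ones, which loses at most $2\alpha|Y'|$ ones. Suppose that a remaining zero has $\beta$ ones on each side in its row. It has $\alpha$ ones above it or below it. By the forbidden submatrix, these $\alpha$ rows form a biclique with the $\beta$ columns on the left or on the right, respectively. This is impossible.

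So in every row, the ones other than the first $\beta$ and the last $\beta$ are consecutive. Split the columns into blocks of $\beta$ consecutive columns, and possibly one shorter block. All but $4\beta$ ones of a row lie in full blocks that the row fills completely. Each full block is filled by fewer than $\alpha$ rows. This proves~\eqref{eq:zar}.

Finally, take disjoint bicliques of maximum total weight $b$. For a vertex $u$ in one of them, let $k_u$ be the weight of the opposite side. For any other vertex, let $k_u=0$. Then $\sum_{u\in X}w_uk_u=\sum_{v\in Y}w_vk_v=b$. The \emph{level} of $u$ is the smallest number in $\{1,2,4,\ldots\}$ that is at least $k_u$. It is at most $2k_u+1$, and there are $O(\log n)$ levels.

Let $X_i$ and $Y_j$ be the vertices of levels $i$ and $j$. Suppose that a biclique $X''\times Y''$ between them has $w(X'')\ge3j$ and $w(Y'')\ge3i$. Removing its vertices from the chosen bicliques loses at most $i\,w(X'')+j\,w(Y'')\le\frac23w(X'')w(Y'')$. Adding it would then increase $b$, which is impossible. So~\eqref{eq:zar} gives $\mu(X_i,Y_j)\le12i\,w(X_i)+9j\,w(Y_j)$. We sum this over all pairs of levels.
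\end{proof}

\begin{lemma}\label{lem:polar}
There is a vector $p$ with $|p_u|\le w_u/4$ for all $u$, $p(V)=0$ and $\sigma p^TAp\le0$, such that $\mu=O(nt+(n+|p^TAp|)\log n)$.
\end{lemma}
\begin{proof}
The pairs with a vertex in a light clique contribute $O(nt)$ to $\mu$. The rest comes from adjacent heavy cliques $K\ne K'$. Each clique consists of $O(1)$ groups. So by Lemma~\ref{lem:biclique}, there are disjoint bicliques $X_i\times Y_i$ between one group of $K$ and one group of $K'$, whose total weight $b$ satisfies $\mu(K,K')=O((b+|K|+|K'|)\log n)$.

For signs $\epsilon_i\in\{\pm1\}$, let $\phi=\sum_i\epsilon_i\one_{X_i}$ and $\psi=\sum_i\epsilon_i\one_{Y_i}$. Let $\bar\phi$ and $\bar\psi$ be their $w$-weighted means on $K$ and $K'$, respectively. Put $q_u=w_u(\phi_u-\bar\phi)/8$ on $K$ and $q'_v=w_v(\psi_v-\bar\psi)/8$ on $K'$, and let both vectors be zero elsewhere. Expanding the product gives
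\[
q^TAq'=\frac1{64}\sum_{u\in K,\,v\in K'}w_uw_v\,\phi_u\psi_v\,\bigl(A_{uv}-\pi(u,v)\bigr).
\]
For independent random signs, only the pairs in the bicliques contribute to the expectation. By~\eqref{eq:sign}, some choice of signs has $|q^TAq'|\ge3b/512$. Since $K$ and $K'$ are cliques and $q(K)=q'(K')=0$, we have $q^TAq=q'^TAq'=0$. So one of the vectors $r=q\pm q'$ has $\sigma r^TAr\le-3b/256$.

Two pairs of cliques \emph{conflict} if a clique of one is equal or adjacent to a clique of the other. Each pair has $O(1)$ conflicts. So some conflict-free set of pairs carries a constant fraction of the sum of the values $b$. Let $p$ be the sum of their vectors $r$. There are no cross terms in $p^TAp$, and the lemma follows.
\end{proof}

\subsection{Calibrated Estimates}
An \emph{estimate} is a rational vector $z\in(-1,1)^V$. Its weights are $w_u=1-z_u^2$, and its error is $\delta=x-z$. We improve an estimate until it agrees with $x$ on a list of tests that depends on the estimate itself. This follows the pattern of weak regularity~\cite{frieze} and multicalibration~\cite{hebert}.

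\paragraph{Path decomposition.}
Given $z$, we compute the flip of $w$ and a path decomposition of $H$. We use the polynomial-time $O(\log^2n)$-approximation for pathwidth of Bodlaender et al.~\cite{bodlaender}. To handle the weights, we replace each vertex $u$ by a clique of $\lceil nw_u\rceil$ twins, run the approximation, and keep $u$ in the bags that contain all its twins. Since every clique is contained in a bag, this is a path decomposition of $H$. We may assume that it has $n$ bags, each introducing one vertex. By Theorem~\ref{thm:pw} with $L=t$, every bag $X$ satisfies
\begin{equation}\label{eq:bag}
w(X)=O\bigl((n/t+(t\sqrt\mu+1)\log n)\log^2n\bigr).
\end{equation}

\paragraph{Tests.}
Products of vectors are taken coordinatewise. Let $d_u=\sum_v|M_{uv}|w_v$. Let $g=\sigma Az+h-c\one$, where $c$ is chosen so that $\langle w,g\rangle=0$. Then $|g_u|\le4n$. We define two lists.
\begin{itemize}
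\item $\Phi$ consists of $\one$, the indicator vectors of the heavy classes, the rows of $M$, and $g/(4n)$.
\item $\Psi$ consists of the vectors $\phi^2$ for $\phi\in\Phi$, the indicator vectors of the bags, and $d/n$.
\end{itemize}
The \emph{tests} are the vectors of $\Phi$ and the vectors $z\psi$ for $\psi\in\Psi$. There are $O(n)$ tests, they lie in $[-1,1]^V$, and they can be computed without knowing $x$. We say that $z$ is \emph{calibrated} if
\begin{equation}\label{eq:cal}
\eta\langle\phi,\delta\rangle-\eta^2\langle\phi^2,\delta^2\rangle\le t
\qquad\text{for all tests $\phi$ and all }\eta\in\{\pm\tfrac14,\pm\tfrac15,\ldots,\pm\tfrac1{4n}\}.
\end{equation}

\begin{lemma}\label{lem:list}
In $n^{O(n/t)}$ time, we can compute a list of estimates, one of which is calibrated.
\end{lemma}
\begin{proof}
Start from $z=0$. If~\eqref{eq:cal} fails for $\phi$ and $\eta$, replace $z$ by $z'=z+\eta w\phi$. This is an estimate since $w_u\le2(1-|z_u|)$. Using $x_u^2=1$, we get $1+x_uz'_u=(1+x_uz_u)(1+\eta\phi_u\delta_u)$. Since $\ln(1+a)\ge a-a^2$ for $|a|\le1/2$, the potential $\sum_u\ln(1+x_uz_u)$ grows by more than $t$. It starts at zero and is at most $n\ln2$. So we reach a calibrated estimate within $n/t$ steps.

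We try all $O(n^2)$ choices of $(\phi,\eta)$ in each step, and list every estimate we meet. A step multiplies the bit length of $z$ by $n^{O(1)}$, so exact arithmetic fits within the time bound.
\end{proof}

\begin{lemma}\label{lem:dev}
If $z$ is calibrated, then for all $\psi\in\Psi$ and $\phi\in\Phi$,
\[
\langle\psi,\delta^2\rangle\le2\langle\psi,w\rangle+16t
\qquad\text{and}\qquad
|\langle\phi,\delta\rangle|=O\bigl(\sqrt{t\langle\phi^2,w\rangle}+t\bigr).
\]
\end{lemma}
\begin{proof}
The test $z\psi$ with $\eta=-1/4$ gives $-\langle z\psi,\delta\rangle\le4t+\frac14\langle\psi,\delta^2\rangle$. Together with the identity $\delta^2=w-2z\delta$, this proves the first bound. For the second, let $S=\langle\phi^2,\delta^2\rangle\le4n$. We use~\eqref{eq:cal} with $1/|\eta|=\max\{4,\lceil\sqrt{S/t}\,\rceil\}$, and get $|\langle\phi,\delta\rangle|\le4t+2\sqrt{tS}$. Then we apply the first bound to $\phi^2$.
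\end{proof}

The following lemma is where we use the optimality of $x$.

\begin{lemma}\label{lem:sparse}
If $z$ is calibrated, then $\mu=O(nt\log^2n)$.
\end{lemma}
\begin{proof}
Let $W=w(V)$. If $W\le Ct$ for a suitably large constant $C$, then $\mu\le W^2=O(nt)$. Otherwise, let $\gamma=\delta(V)/W$. Lemma~\ref{lem:dev} gives $|\gamma|\le1/4$ and $|\gamma|W=O(\sqrt{nt})$. Put
\[
\Gamma=\langle w,g^2\rangle/n\qquad\text{and}\qquad\Lambda=\sqrt{nt(\mu+\Gamma)}+nt .
\]

We first bound the terms involving $\delta$ by Lemma~\ref{lem:dev}. The test $g/(4n)$ gives $|\langle g,\delta\rangle|=O(\Lambda)$. There are $O(n/t)$ heavy classes $Q$, each in $O(1)$ flipped pairs, and $\delta(Q)^2=O(t|Q|+t^2)$. So $|\delta^TB\delta|=O(nt)$. The rows of $M$ give $|(M\delta)_u|=O(\sqrt{td_u}+t)$, and the vector $d/n$ gives $\langle d,\delta^2\rangle\le2\mu+16nt$. By Cauchy--Schwarz,
\[
|\delta^TM\delta|=O\bigl(\sqrt{nt\langle d,\delta^2\rangle}+nt\bigr)=O(\Lambda).
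\]
Thus $|\delta^TA\delta|=O(\Lambda)$.

Now let $p$ be any vector with $|p_u|\le w_u/4$ and $p(V)=0$. Then $y=z+\gamma w+p$ lies in $[-1,1]^V$ and has $y(V)=s$. We expand $F(y)$ and $F(x)$ around $z$. Using $y(V)=x(V)$ and $\langle g,w\rangle=0$, we get
\[
F(y)-F(x)=2\langle g,p\rangle-2\langle g,\delta\rangle+\sigma(\gamma w+p)^TA(\gamma w+p)-\sigma\delta^TA\delta .
\]
Since $\gamma^2w^TAw\le\gamma^2W^2=O(nt)$, Lemma~\ref{lem:round} implies
\begin{equation}\label{eq:opt}
-2\langle g,p\rangle-2\sigma\gamma\,w^TAp-\sigma p^TAp\ \le\ O(\Lambda).
\end{equation}

We use~\eqref{eq:opt} twice. First take $p=-wg/(16n)$. Then $-2\langle g,p\rangle=\Gamma/8$, and $\|p\|_1\le\sqrt\Gamma/16$ by Cauchy--Schwarz. So $|p^TAp|\le\Gamma/256$ and $|\gamma w^TAp|=O(\sqrt{nt\Gamma})=O(\Lambda)$. Hence $\Gamma=O(\Lambda)$.

Next take the vector $p$ of Lemma~\ref{lem:polar}, and average~\eqref{eq:opt} over $p$ and $-p$. This gives $|p^TAp|=O(\Lambda)$, and hence $\mu=O(\Lambda\log n)$.

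Together, $\mu+\Gamma=O\bigl((\sqrt{nt(\mu+\Gamma)}+nt)\log n\bigr)$, which implies $\mu+\Gamma=O(nt\log^2n)$.
\end{proof}

\subsection{Dynamic Programming}
A vertex $u$ is a \emph{mistake} of an assignment $x'\in\{\pm1\}^V$ if $x'_uz_u\le0$. Every mistake of $x$ has $\delta_u^2\ge1$. Suppose that $z$ is calibrated. By Lemma~\ref{lem:dev}, a bag $X$ contains at most $2w(X)+16t$ mistakes of $x$. By~\eqref{eq:bag} and Lemma~\ref{lem:sparse}, this is at most
\[
k=\lceil C'n^{4/5}\log^4n\rceil
\]
for an absolute constant $C'$.

For each estimate in the list of Lemma~\ref{lem:list}, we compute the best feasible assignment with at most $k$ mistakes in every bag. We use the identity
\[
F(x')=\Bigl(\sigma\,x'^TMx'+2\langle h,x'\rangle\Bigr)+\sigma\sum_{(Q,Q')\text{ flipped}}x'(Q)\,x'(Q'),
\]
where the sum is over ordered pairs.

We process the bags in order. A state consists of the set of mistakes in the current bag, the sum of all values assigned so far, and the corresponding sum for each heavy class. For each state, we store the minimum contribution of the assigned vertices to the term in parentheses. When a vertex is introduced, all its assigned neighbors in $H$ lie in the current bag, so we can update this contribution. At the end, we keep the states with total sum $s$, and add the last term, which is determined by the state.

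There are $n^{O(k+n/t)}$ states. Every solution found is feasible and is evaluated exactly. For a calibrated estimate, $x$ is among the assignments considered. So the best solution over the whole list is optimal.

For \textsc{Max-Cut}, we take $\sigma=1$ and $h=0$, and try all values of $s$. For \textsc{Max-Bisection}, we take $s=0$ instead. For \textsc{Densest $k$-Subgraph}, we take $\sigma=-1$ and $h=-A\one$, and let $s$ prescribe the size of the subgraph. Therefore, we have the following theorem.

\begin{theorem}\label{thm:alg}
Given the adjacency matrix of a unit disk graph with $n$ vertices, we can solve problem~\eqref{eq:problem} deterministically in $2^{O(n^{4/5}\log^5n)}$ time. In particular, this holds for \textsc{Max-Cut}, \textsc{Max-Bisection} and \textsc{Densest $k$-Subgraph}.
\end{theorem}

\end{document}
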